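# Excluded volume and molecular field with error bounds: first-order perturbation theory of the Lennard-Jones fluid at all state points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that first-order perturbation theory describes the supercritical Lennard-Jones fluid well if the reference system contains the short-range attraction. We supply this approach with proved error bounds. For every reference range $R\ge1.6\sigma$ we construct two optimal decompositions whose perturbation has a Fourier transform of one sign. For the first, the error of the free energy per particle is at most $20.35\,\epsilon(\sigma/R)^6$ times a weighted mean of the structure factor. The second encloses the exact free energy between two quantities obtained from the reference fluid alone. Both statements hold at every temperature and density. For general range-based decompositions, we prove that the deviation from the mean field and the free-energy error are $O(R^{-4})$ wherever the compressibility is finite. At low density or high temperature the errors of the free energy, pressure and energy are $O(R^{-9})$, and this order is sharp for the free energy.

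## 1. Introduction

The Lennard-Jones (LJ) fluid is the usual test case for molecular theories of the equation of state. Most such theories expand the Helmholtz free energy about a reference system [1]. First order is especially convenient because it needs only the free energy and the radial distribution function of the reference.

The classical theories of Barker and Henderson [2] and of Weeks, Chandler and Andersen [3] use a repulsive reference. Van Westen and Gross [4] found that even four terms of such an expansion leave sizeable errors at low density and near the critical point.

A non-classical approach divides the potential by range instead [5,6]. Trokhymchuk, Hordiichuk, Melnyk and Nezbeda [7] tested it at 121 supercritical states, with a reference covering the first coordination shell. They reported a perturbation term within 10% of its mean-field value, and accurate pressures and energies. Nezbeda [8] has since simulated references with switching ranges up to $4\sigma$, including subcritical states. In these studies the accuracy is established by comparison with known data for the full fluid.

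Rigorous information is more limited. First-order theory gives an upper bound on the free energy, but the complementary Gibbs-Bogoliubov bound requires the structure of the full fluid [1]. Lower bounds without that requirement are known for perturbations with a positive Fourier transform [9,10], which an attractive tail does not have. The theorem of Lebowitz and Penrose [11] concerns a fixed reference and an attraction of infinite range.

The purpose of this work is to bound the error of the range-based theory for the LJ potential itself. The central step is to continue the attractive tail to short distances so that its Fourier transform has a prescribed sign. This gives a first-order theory that supplies its own error bar, also in the liquid, at the critical point and at coexistence. We then prove the near-mean-field behavior observed in Ref. [7] as a law in the reference range.

Several ingredients are borrowed. Smearing the particles is Onsager's device [9], applied to Yukawa systems by Rosenfeld [12]. Optimizing a perturbation at short distances goes back to Andersen and Chandler [13]. For a single inverse power, our optimization is a Beurling-Selberg problem of the kind solved in Refs. [14,15]. The box argument of Section 3.2 descends from Ref. [11], and the order $R^{-9}$ is what the formal expansion of Ref. [16] suggests. To our knowledge, the LJ decompositions and the error bounds below are new.

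Section 2 constructs the decompositions and derives the bounds valid at all states. Section 3 treats the dependence on the range, the pressure and the energy. Section 4 summarizes the results and their limitations. No simulations are used.

## 2. Statistical mechanical considerations

### 2.1. Formulation of the perturbation theory

We set $\epsilon=\sigma=k_{\rm B}=1$ and $\beta=1/T$, and write

$$u(r)=4(r^{-12}-r^{-6})=u_{\rm ref}(r)+\Delta u(r).\tag{1}$$

There are $N$ particles in a periodic cube of volume $V=L^3$, with $\rho=N/V$. Each interacts with all periodic images, including its own. The total energies corresponding to Eq. (1) are $U$, $U_{\rm ref}$ and $\Delta U$.

The first-order free energy is

$$A_1=A_{\rm ref}+\langle\Delta U\rangle_{\rm ref}\equiv A_{\rm ref}-N\rho\,a(T,\rho).\tag{2}$$

In the bulk fluid, $a=-2\pi\int g_{\rm ref}\,\Delta u\,r^2dr$. Its mean-field value is $a_0=-\Delta\hat u(0)/2$, where the hat denotes the Fourier transform. The exact free energy $A$ obeys the Gibbs-Bogoliubov inequalities [1],

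$$A_{\rm ref}+\langle\Delta U\rangle_{\rm LJ}\le A\le A_1.\tag{3}$$

If $\Delta u$ is continuous and $O(r^{-6})$, and $\Delta\hat u=O(k^{-4})$, Poisson summation gives

$$\Delta U=-N\rho a_0-\frac N2\Delta u(0)+\frac1{2V}\sum_{\mathbf k\ne0}\Delta\hat u(k)|\rho_{\mathbf k}|^2,\qquad\rho_{\mathbf k}=\sum_je^{i\mathbf k\cdot\mathbf r_j}.\tag{4}$$

We say that a split has *range* $R\ge1$ if $\Delta u$ vanishes at infinity and its total variation satisfies

$$\int_{[r,\infty)}|d\Delta u|\le K\max(r,R)^{-6}\qquad(r\ge0).\tag{5}$$

The constant $K$ is kept fixed as $R$ varies. Plain and shifted cutoffs are of this type, as is monotone switching between $R/2$ and $R$. The two-Yukawa split of Ref. [7] satisfies Eq. (5) with $R$ of the order of the first-shell radius.

### 2.2. Optimal splits into reference and perturbation parts

The LJ potential is a superposition of Yukawa functions $Y_\kappa=e^{-\kappa r}/r$:

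$$-u=\int_0^\infty m(\kappa)Y_\kappa\,d\kappa,\qquad m(\kappa)=4\left(\frac{\kappa^4}{4!}-\frac{\kappa^{10}}{10!}\right).\tag{6}$$

Put $b=R/2$. Let $s_-$ be the uniform probability distribution on the sphere of radius $b$, and $s_+$ that on the ball of radius $b$. Their transforms are $\hat s_\pm(k)=F_\pm(ikb)$, where

$$F_-(x)=\frac{\sinh x}{x},\qquad F_+(x)=\frac{3(x\cosh x-\sinh x)}{x^3}.\tag{7}$$

Away from the origin $\nabla^2Y_\kappa=\kappa^2Y_\kappa$. The mean-value property of this equation gives $s_\pm*s_\pm*Y_\kappa=F_\pm(\kappa b)^2Y_\kappa$ for $r\ge R$. We therefore define

$$J_\pm=\int_0^\infty\frac{m(\kappa)}{F_\pm(\kappa b)^2}\,Y_\kappa\,d\kappa,\tag{8}$$

$$\Delta u_-=-s_-*s_-*J_-,\qquad\Delta u_+=\hat J_+(0)\,s_+*s_+-s_+*s_+*J_+.\tag{9}$$

Both perturbations equal $u$ for $r\ge R$. Hence both reference potentials $u-\Delta u_\pm$ vanish there.

**Result 1.** *For $R\ge1.6$, $\Delta\hat u_-\le0$ and $\Delta\hat u_+\ge0$. The constants $\gamma_\pm=|\Delta u_\pm(0)|/2$ satisfy*

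$$\gamma_-=\frac{20\zeta(6)}{R^6}-\frac{44\zeta(12)}{R^{12}},\qquad\gamma_+<\frac{16M}{R^6},\qquad M=\int_0^\infty\frac{x^2(1+x)e^{-x}}{F_+(x)}\,dx.\tag{10}$$

*They are optimal: every continuous radial $w$ with $w=u$ for $r\ge R$ and $\pm\hat w\ge0$ has $|w(0)|\ge2\gamma_\pm$.*

*Signs.* The transforms, both $O(k^{-4})$, are

$$\Delta\hat u_-=-4\pi\hat s_-^2\int_0^\infty\frac{m\,d\kappa}{F_-^2(k^2+\kappa^2)},\qquad\Delta\hat u_+=4\pi k^2\hat s_+^2\int_0^\infty\frac{m\,d\kappa}{\kappa^2F_+^2(k^2+\kappa^2)}.\tag{11}$$

The weight $m$ changes sign once, from positive to negative, at some $\kappa_0$. Thus $m\phi\ge m\,\phi(\kappa_0)$ for every decreasing function $\phi(\kappa)$. Taking $\phi=1/(k^2+\kappa^2)$, it suffices to show that

$$\int_0^\infty\frac{m}{F_-^2}\,d\kappa\ge0,\qquad\int_0^\infty\frac{m}{\kappa^2F_+^2}\,d\kappa\ge0.\tag{12}$$

Since $\int_0^\infty x^n\sinh^{-2}x\,dx=2^{1-n}n!\,\zeta(n)$, the first integral is a positive multiple of $30\zeta(6)R^6-132\zeta(12)$. This is positive for $R^6\ge4.4$.

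The second condition reads $I_8/I_2\le151200\,b^6$, where $I_n=\int_0^\infty x^nF_+^{-2}dx$. In the series

$$F_+=1+\frac{x^2}{10}+\frac{x^4}{280}+\frac{x^6}{15120}+\dots,$$

the coefficient of $x^{2n}$ is the preceding one divided by $2n(2n+3)\ge10n$. It follows that

$$\frac{x^2(x^2+27)^2}{15120}\le F_+(x)\le e^{x^2/10}.$$

Consequently

$$I_2\ge\frac{5^{3/2}\sqrt\pi}{4}>4.9,\qquad I_8\le\frac{15120^2\,\pi}{32\cdot27^{3/2}}<1.6\times10^5.$$

The ratio is below $33000$, whereas $151200\,b^6>39000$ for $b\ge0.8$. This proves Eq. (12).

The choice $\phi=e^{-\kappa r}$ also gives $J_-\ge0$. Hence $\Delta u_-$ is nonpositive everywhere, like an ordinary attractive tail.

*Constants.* Write $x=\kappa b$. On the sphere, $s_-*Y_\kappa=F_-e^{-x}/b$. Therefore $\gamma_-=\int_0^\infty m\kappa\,(e^{\kappa R}-1)^{-1}d\kappa$, which is the value in Eq. (10).

Inside the ball,

$$s_+*Y_\kappa=\frac3{\kappa^2b^3}\left[1-(1+x)e^{-x}\frac{\sinh\kappa r}{\kappa r}\right].$$

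The average of $\sinh(\kappa r)/\kappa r$ over the ball is $F_+$, and $(s_+*s_+)(0)=3/(4\pi b^3)$. Thus

$$\gamma_+=\frac3{2b^3}\int_0^\infty\frac{m(\kappa)(1+x)e^{-x}}{\kappa^2F_+(x)}\,d\kappa.\tag{13}$$

Dropping the negative part of $m$ gives the bound in Eq. (10).

*Optimality.* Every smooth radial function $d$ supported in $r\le R$ satisfies two quadrature formulas of the form

$$d(0)=\sum_nc_n\hat d(k_n),\qquad0<c_n\le C(1+k_n^2).\tag{14}$$

In the first, the nodes are the positive zeros $2\pi n/R$ of $\hat s_-$, and $c_n=k_n^2/(\pi R)$. This is one-dimensional Poisson summation for $k^2\hat d(k)$. In the second, the nodes are $0$ and the positive zeros of $\hat s_+$, with $c_0=6/(\pi R^3)$ and $c_n=4(1+k_n^2b^2)/(\pi R^3)$. This is the formula of Ben Ghanem and Frappier [17] in three dimensions.

Take $d=w-\Delta u_\pm$. By Eq. (11), $\Delta\hat u_\pm$ vanishes at the corresponding nodes. Hence $\pm\hat d(k_n)\ge0$, and Eq. (14) gives $\pm d(0)\ge0$, as claimed.

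If $d$ is not smooth, convolve it with a radial mollifier of radius $\eta$ whose transform lies in $[0,1]$. Then contract it by the factor $\lambda=1+\eta/R$. The resulting function $d_\eta$ obeys

$$\pm d_\eta(0)\ge-\sum_nc_n|\Delta\hat u_\pm(k_n/\lambda)|.$$

The terms are uniformly $O(n^{-2})$ and each tends to zero with $\eta$. Letting $\eta\to0$ completes the proof.

The attractive split has an elementary form. For $r<R$ one has $s_-*s_-=1/(2\pi R^2r)$, and therefore

$$\frac{s_-*s_-*Y_\kappa}{F_-^2}=\frac{1-e^{-\kappa r}-e^{-\kappa R}\sinh\kappa r}{2r\sinh^2(\kappa R/2)}.$$

We expand in powers of $e^{-\kappa R}$ and use Eq. (6). With $\psi(r)=ru(r)$, the result for $r<R$ is

$$\Delta u_-(r)=\frac1r\sum_{n\ge1}\big[2n\,\psi(nR)-(n+1)\psi(nR+r)-(n-1)\psi(nR-r)\big].\tag{15}$$

By Eq. (11), the mean-field constants of the two splits are

$$a_0^-=8\pi\left[\frac{\zeta(4)}{R^3}-\frac{\zeta(10)}{R^9}\right],\qquad a_0^+=0.\tag{16}$$

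Both perturbations scale as $R^{-6}W_6(r/R)+R^{-12}W_{12}(r/R)$. The functions $W_n$ are pure powers beyond 1. They are Lipschitz on $[0,1]$, by Eq. (15) in one case and because $s_+*s_+$ is Lipschitz in the other. Thus Eq. (5) holds with $K$ independent of $R$.

### 2.3. First-order approximation and its error

Let $S(\mathbf k)=\langle|\rho_{\mathbf k}|^2\rangle/N\ge0$ be the structure factor, and define

$$\bar S_\pm=\frac1{2\gamma_\pm V}\sum_{\mathbf k\ne0}|\Delta\hat u_\pm(k)|\,S(\mathbf k).\tag{17}$$

Because $\Delta\hat u_\pm$ has one sign, the weights add up to 1 as $L\to\infty$. So $\bar S_\pm$ is a weighted mean of $S$. In either the reference or the LJ ensemble, Eq. (4) gives

$$\frac{\langle\Delta U_-\rangle}N=-\rho a_0^-+\gamma_-(1-\bar S_-),\qquad\frac{\langle\Delta U_+\rangle}N=\gamma_+(\bar S_+-1).\tag{18}$$

Inserting these expressions in Eq. (3) and using $\bar S_\pm\ge0$ proves the following.

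**Result 2.** *Let $R\ge1.6$, and let $T$, $N$ and $V$ be arbitrary. For the split $\Delta u_-$,*

$$0\le\frac{A_1-A}N\le\gamma_-\big(\bar S_-^{\rm LJ}-\bar S_-^{\rm ref}\big)\le\frac{20.35}{R^6}\,\bar S_-^{\rm LJ}.\tag{19}$$

*For the split $\Delta u_+$,*

$$\frac{A_{\rm ref}}N-\gamma_+\;\le\;\frac AN\;\le\;\frac{A_{\rm ref}}N-\rho\,a(T,\rho).\tag{20}$$

*The width of this interval is $\gamma_+-\rho a=\gamma_+\bar S_+^{\rm ref}$.*

Equation (19) bounds the error before the reference fluid has been studied, given only an upper estimate of the LJ structure factor. It also implies $\bar S_-^{\rm ref}\le\bar S_-^{\rm LJ}$. This yields an explicit limit on the departure from the mean field,

$$-\gamma_-\le\rho\,(a-a_0^-)\le\gamma_-(\bar S_-^{\rm LJ}-1).\tag{21}$$

Equation (20) uses no information about the LJ fluid. The integral that gives the first-order correction also gives its error bar. Moreover, every first-order free energy lies above $A$. The left side of Eq. (20) therefore provides an error bar for any other first-order theory, including that of Ref. [7].

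Table 1 lists the constants. A trapezoidal sum by hand gives $M\approx3.16$; no proof depends on this value.

**Table 1.** Constants of the two splits. The last column is the bound on $\gamma_+$.

| $R$ | $a_0^-$ | $\gamma_-$ | $16M/R^6$ |
|---|---|---|---|
| 2 | 3.35 | 0.31 | 0.79 |
| 3 | 1.01 | 0.028 | 0.069 |
| 4 | 0.425 | 0.0050 | 0.012 |
| 5 | 0.218 | 0.0013 | 0.0032 |

## 3. Results and discussion

The bounds of Result 2 are $O(R^{-6})$ as long as the relevant mean structure factor stays bounded. We now derive rates without assuming anything about the structure. They apply to every split satisfying Eq. (5). Constants $C,c>0$ may depend on the state and on $K$, but not on $R$ or $L$.

### 3.1. Thermodynamic framework and preliminary estimates

For the potentials considered, the limit of $A/V$ exists, is convex in $\rho$, and is the same for periodic and free boundaries [18,19]. We denote the LJ limit by $f(\rho)$.

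Divide the box into equal cells of side between 1 and 2, with occupation numbers $n_j$. For a pair function $w$, let $\|w\|_*$ be the sum of $\sup|w|$ over the cubes of a unit grid, and let $W$ be its total energy. For every $\alpha>0$ there is a constant $B$ such that

$$|W|\le C\|w\|_*\sum_jn_j^2,\qquad U\ge\alpha\sum_jn_j^2-BN.\tag{22}$$

The first inequality follows from $2n_in_j\le n_i^2+n_j^2$. The second is superstability [18]. Here $\alpha$ is arbitrary because the $r^{-12}$ energy of a cell grows as $n_j^5$, while the attraction obeys the first inequality.

Equation (5) implies $\|\Delta u\|_*\le CR^{-3}$. Hence $U_{\rm ref}\ge\sum_jn_j^2-CN$, so all the references are stable. Jensen's inequality then gives

$$\Big\langle\sum_jn_j^2\Big\rangle_{\rm ref}\le T\ln\Big\langle e^{\beta\sum_jn_j^2}\Big\rangle_{\rm ref}\le CN+A_{\rm ref}-A_{\rm ideal}\le CN.$$

For the last step, bound $A_{\rm ref}$ from above by confining the particles to small balls around lattice sites. The same argument applies to the LJ fluid. In both ensembles, therefore,

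$$\langle n_j^2\rangle\le C,\qquad\langle|W|\rangle\le CV\|w\|_*.\tag{23}$$

In particular, Eq. (3) gives $A_1-A\le CVR^{-3}$ at every state. This is the size of the perturbation term itself, so a justification of first-order theory must do better.

### 3.2. Thermodynamic domain and reference-system fluctuations

We consider states with $\rho>0$ at which, for some $\mu$ and some $0<\theta\le1$,

$$D(x)\equiv f(x)-f(\rho)-\mu(x-\rho)\ge c\,|x-\rho|^{2/\theta}\quad\text{for $x$ near $\rho$}.\tag{24}$$

This condition concerns the LJ fluid only. The case $\theta=1$ means finite compressibility. A critical isotherm $|\mu-\mu_c|\sim|\rho-\rho_c|^\delta$ corresponds to $\theta=2/(\delta+1)$.

At each temperature, Eq. (24) holds with $\theta=1$ for almost every chemical potential. Indeed, the convex function $p(\mu)$ is twice differentiable almost everywhere. At such points $p(\mu+h)\le p(\mu)+\rho h+Ch^2$ for small $h$, and the Legendre transform gives Eq. (24).

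By convexity and Eq. (22), condition (24) extends to all $x\ge0$ in the form

$$D(x)\ge c\min\{|x-\rho|^{2/\theta},(x-\rho)^2\}.$$

We now show that it limits the density fluctuations of the reference fluid.

Tile the box with cubes $\Lambda$ of side $\ell$, where $1\le\ell\le2R$, and take $L$ large. Let $N_\Lambda$ and $U_\Lambda$ be the particle number and the internal LJ energy of a cube. Let $A_\Lambda(n)$ be the free energy of $n$ LJ particles in an isolated cube. With $P(n)=1/[(n+1)(n+2)]$, the product

$$\prod_\Lambda P(N_\Lambda)\,e^{\beta[A_\Lambda(N_\Lambda)-U_\Lambda]}$$

is a probability density on configurations of arbitrary particle number. Its $N$-particle part has mass at most 1. Divide it by the reference density $e^{\beta(A_{\rm ref}-U_{\rm ref})}$ and apply Jensen's inequality to the logarithm of the ratio. This gives

$$\sum_\Lambda\langle A_\Lambda(N_\Lambda)\rangle_{\rm ref}\le A_1-\Big\langle U-\sum_\Lambda U_\Lambda\Big\rangle_{\rm ref}-T\sum_\Lambda\langle\ln P(N_\Lambda)\rangle_{\rm ref}.\tag{25}$$

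The three terms on the right are bounded as follows.

1. By Section 3.1, $A_1\le V[f(\rho)+CR^{-3}]$ for large $L$.
2. Under a random translation, a pair at distance $r$ falls in different cubes with probability at most $\sqrt3\,r/\ell$. Since $u\ge-C(1+r)^{-6}$, translation invariance and Eq. (23) bound the second term from above by $CV/\ell$.
3. By concavity, $-\langle\ln P\rangle\le2\ln(\rho\ell^3+2)$. The third term is thus also at most $CV/\ell$.

On the left, note that $u\le0$ for $r\ge1$. Copies of a cube separated by corridors of unit width therefore have nonpositive mutual energy. Filling space with such copies gives

$$A_\Lambda(n)\ge(\ell+1)^3f\big(n/(\ell+1)^3\big).$$

Put $X=N_\Lambda/(\ell+1)^3$, whose mean is $\rho+O(1/\ell)$. Equation (25) now yields $\langle D(X)\rangle_{\rm ref}\le C/\ell$. We treat $|X-\rho|\le1$ by Hölder's inequality and $|X-\rho|>1$ directly, and obtain

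$$\operatorname{Var}N_\Lambda\le C\ell^{6-\theta}.\tag{26}$$

For a cube of side $\ell\le1$ we have instead $\langle N_\Lambda^2\rangle\le C\ell^3$. This follows from Eq. (23), because a cell contains at least $(2\ell)^{-3}$ disjoint such cubes.

Finally, let $\nu(\mathbf k)=\langle|\rho_{\mathbf k}|^2\rangle/V^2$, and let $\chi_\Lambda$ be the indicator function of the cube. Then

$$\operatorname{Var}N_\Lambda=\sum_{\mathbf k\ne0}|\hat\chi_\Lambda(\mathbf k)|^2\nu(\mathbf k),$$

and $|\hat\chi_\Lambda|\ge\ell^3/2$ for $k\le2/\ell$. Choosing $\ell$ between $1/q$ and $2/q$, we find

$$\sum_{0<k\le q}\nu(\mathbf k)\le\begin{cases}Cq^\theta,&1/R\le q\le1,\\ Cq^3,&q\ge1.\end{cases}\tag{27}$$

Setting $\Delta u=0$ in the derivation proves the same bounds in the LJ ensemble.

### 3.3. Perturbation contribution $a(T,\rho)$: mean-field limit and truncation error

**Result 3.** *At every state satisfying Eq. (24), for every split of range $R$ and all sufficiently large $L$,*

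$$|a(T,\rho)-a_0|\le CR^{-3-\theta},\qquad0\le\frac{A_1-A}N\le CR^{-3-\theta}.\tag{28}$$

*The width of the interval (20) obeys the same bound.*

To prove this, write $\Delta u$ as a superposition of indicator functions of balls, with weight $-d\Delta u(s)$ for radius $s$. The transform of such an indicator is at most $C\min(s^3,s/k^2)$ in modulus. Equation (5) then gives

$$|\Delta\hat u(k)|\le C\min(R^{-3},R^{-5}k^{-2}).$$

Let $w$ be the convolution of $\Delta u$ with a fixed smooth radial probability density supported in the unit ball. Then $\hat w(0)=-2a_0$ and $|w(0)|\le KR^{-6}$. The transform $\hat w$ obeys the preceding bound with an extra factor $C(1+k)^{-2}$.

The difference $|\Delta u-w|$ at distance $r$ is at most the variation of $\Delta u$ within unit distance of $r$. Hence

$$\|\Delta u-w\|_*\le C\int(1+s)^2|d\Delta u(s)|\le CR^{-4}.$$

Next we sum over the region $k\le1/R$ and over the dyadic shells $q=2^j/R$. By Eq. (27),

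$$\sum_{\mathbf k\ne0}|\hat w|\,\nu\le CR^{-3-\theta}+CR^{-5}\sum_{1/R\le q\le1}q^{\theta-2}+CR^{-5}\sum_{q>1}q^{-1}\le CR^{-3-\theta}.$$

Apply Eq. (4) to $w$ and Eq. (23) to $\Delta u-w$. In both ensembles this gives

$$\left|\langle\Delta U\rangle/N+\rho a_0\right|\le CR^{-3-\theta}.$$

The reference case is the first bound in Eq. (28). The second follows from Eq. (3). For $\Delta u_+$ we have $a_0=0$, so the width $\gamma_+-\rho a$ is bounded in the same way. This proves Result 3.

For an attractive tail, $a_0$ is of order $R^{-3}$. At any state of finite compressibility we thus have $a/a_0=1+O(1/R)$. The entire remainder beyond first order is likewise a fraction $O(1/R)$ of the first-order term. Gas, liquid and solid are all covered, and the reference need not be free of phase transitions.

A stronger statement holds where the activity expansion converges.

**Result 4.** *There is a density $\rho_0(T)>0$, depending on $K$ but not on $R$, such that for $\rho\le\rho_0$, in the thermodynamic limit,*

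$$|a(T,\rho)-a_0|\le CR^{-6},\qquad0\le\frac{A_1-A}N\le C\rho R^{-9}.\tag{29}$$

*For $T\ge1$ one may take $\rho_0=c_KT^{1/4}$. If the reference potential vanishes beyond $R$, then also $(A_1-A)/N\ge c\rho R^{-9}$ below a density independent of $R$.*

We use the following form of the cluster expansion (Ref. [20], Theorems 2.1–2.3). Let a complex pair potential $v$, with $\beta$ absorbed, satisfy $\sum_{i<j}\operatorname{Re}v_{ij}\ge-B'N$ and $\int|e^{-v}-1|\le I$. Set $z_0=e^{-1-2B'}/I$. For activities $|z|\le z_0/2$ the Mayer series converge absolutely, and

$$\left|\frac\rho z-1\right|\le(e-1)e^{2B'}\frac{|z|}{z_0},\qquad\int|\rho^2(g-1)|\,d\mathbf r\le2e^{2+4B'}I|z|^2.\tag{30}$$

Take $v=\beta'(u-t\Delta u)$, with complex $|t|\le2R^3$ and $|\beta'-\beta|\le\beta/2$. Since $\|t\Delta u\|_*\le C$, Eq. (22) shows that $B'$ and $I$ can be chosen independently of $R$. For $T\ge1$, $B'$ is bounded and $I\le C_K\beta^{1/4}$.

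Rouché's theorem and Eq. (30) give an analytic inverse $z(\rho,t,\beta')$ with $|z|\le2|\rho|$. It is defined on a disk $|\rho|\le2\rho_0$, with $\rho_0$ as stated. On this domain the function

$$H(t)=\frac12\int\Delta u\,(g_t-1)\,d\mathbf r$$

is analytic in all three variables. Because $|\Delta u|\le KR^{-6}$, it satisfies $|H|\le CR^{-6}$.

The reference corresponds to $t=1$, and $\partial_t(A_t/N)=\rho a_0-\rho H(t)$. The finite-volume derivatives converge to this value, because $A_t$ is concave in real $t$. Therefore

$$a-a_0=-H(1),\qquad\frac{A_1-A}N=\rho\,G(\rho,\beta),\qquad G=\int_0^1[H(1)-H(t)]\,dt.\tag{31}$$

Cauchy's estimate in the disk $|t|\le2R^3$ gives $|\partial_tH|\le CR^{-9}$ on $[0,1]$. This proves Eq. (29).

For the lower bound, comparison of the second virial coefficients gives

$$G(0,\beta)=\frac T2\int e^{-\beta u_{\rm ref}}\big(e^{-\beta\Delta u}-1+\beta\Delta u\big)\,d\mathbf r\ge\pi\beta\int_R^\infty u^2r^2dr\ge cR^{-9}.\tag{32}$$

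Here the integrand is nonnegative, and $\Delta u=u\le0$ beyond $R$. Cauchy's estimate in $\rho$ gives $|G(\rho,\beta)-G(0,\beta)|\le C\rho R^{-9}$, which completes the proof.

The first integral in Eq. (32) is positive for every nonzero perturbation. A fixed reference, such as that of Ref. [7], therefore always leaves an error in the second virial coefficient. Result 4 gives the rate at which a longer range removes it.

### 3.4. Thermodynamic derivatives and their bounds

In this subsection the thermodynamic limit is understood. We write $\mathcal A_{\rm lo}$ and $\mathcal A_{\rm up}$ for the two ends of the interval (20).

#### A. Pressure

With the derivative term emphasized in Ref. [7], the first-order pressure is

$$p_1=p_{\rm ref}-\rho^2\left(a+\rho\,\partial_\rho a\right).$$

In the domain of Result 4, $p_1-p=\rho^2\partial_\rho(\rho G)$. Cauchy's estimate in $\rho$ gives

$$|p_1-p|\le C\rho^2R^{-9}.\tag{33}$$

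At arbitrary states, the Legendre transform $p=\sup_\rho(\mu\rho-f)$ converts Eq. (20) into

$$p_{\rm ref}(T,\mu+\gamma_+)-\rho\gamma_+\bar S_+^{\rm ref}\le p(T,\mu)\le p_{\rm ref}(T,\mu+\gamma_+).\tag{34}$$

Here $\rho$ is an equilibrium density of the reference at chemical potential $\mu+\gamma_+$.

At fixed volume per particle $v$, convexity of $A/N$ gives, for any $0<h<v$,

$$\frac{\mathcal A_{\rm lo}(v)-\mathcal A_{\rm up}(v+h)}h\le p\le\frac{\mathcal A_{\rm up}(v-h)-\mathcal A_{\rm lo}(v)}h.\tag{35}$$

#### B. Internal energy

The first-order energy is $E_1/N=E_{\rm ref}/N-\rho(a+\beta\,\partial_\beta a)$. In the domain of Result 4 its error is $\rho\,\partial_\beta(\beta G)$. Cauchy's estimate in $\beta'$ gives

$$|E_1-E|/N\le C\rho R^{-9}.\tag{36}$$

At arbitrary states, $\beta A$ is concave in $\beta$. For any $0<h<\beta$, therefore,

$$\frac{(\beta+h)\mathcal A_{\rm lo}(\beta+h)-\beta\mathcal A_{\rm up}(\beta)}h\le\frac EN\le\frac{\beta\mathcal A_{\rm up}(\beta)-(\beta-h)\mathcal A_{\rm lo}(\beta-h)}h.\tag{37}$$

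Equations (34), (35) and (37) involve only the reference fluid. The last two are the less precise: where $A$ is smooth, optimizing $h$ leaves a width of the order of the square root of that in Eq. (20).

## 4. Conclusions

We have constructed two range-based decompositions of the LJ potential for which first-order perturbation theory has an explicit error bound at every temperature and density. Their constants are the smallest possible among perturbations with a Fourier transform of one sign. One of them encloses the free energy, pressure and energy of the LJ fluid using reference data alone.

For general range-based decompositions, near-mean-field behavior of $a(T,\rho)$ follows from finite compressibility. The free-energy error is then $O(R^{-4})$. At low density or high temperature it is $O(R^{-9})$, and that order is sharp.

These results have limitations. At the first-shell range used in Ref. [7] the guaranteed intervals are wide, and we do not claim that our splits are numerically more accurate there. The bounds become informative from about $R=3\sigma$. The constants in Results 3 and 4 have not been evaluated. We expect the order $R^{-9}$ to hold throughout the noncritical one-phase fluid, but have proved it only in the domain of Result 4.
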